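\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tg}{\tilde g}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title[Stability of Relativistic Matter]{Stability of Relativistic Matter
at the Critical Nuclear Charge for Fine-Structure Constants up to $1/12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relativistic matter with $q$ spin states in an arbitrary magnetic field is
shown to be stable if $Z\alpha\le 2/\pi$ and $\alpha\le 1/(2q+8)$. At
$Z\alpha=2/\pi$ it is unstable if $\alpha\ge 3/4$.
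\end{abstract}

\maketitle

\section{Introduction}

We prove that relativistic matter is stable, for every nuclear charge up to
the critical one and in every magnetic field, in a range of the
fine-structure constant $\alpha$ that is eleven times larger than the range
known so far. The kinetic energy $|p+A|$ and the Coulomb energy scale in the
same way, and this leads to two restrictions. A single atom collapses unless
$Z\alpha\le2/\pi$ \cite{K,H}, and a system with several nuclei collapses if
$\alpha$ is too large. Let $\alpha_c$ be the supremum of those $\alpha$ for
which the first condition alone guarantees stability. It may depend on the
number $q$ of spin states, which is $2$ for electrons.

The first many-body stability theorems for this model are due to Conlon
\cite{C} and to Fefferman and de la Llave \cite{FL}; the book \cite{LS} gives
an account of the subject. The critical charge was reached for one electron
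by Daubechies and Lieb \cite{DL}, for $\alpha\le1/(3\pi)$. For any number of
electrons it was reached by Lieb and Yau \cite[Thm.~2]{LY}, for
$1/\alpha\ge47\,q$ and without a magnetic field. Frank, Lieb and Seiringer
\cite{FLS1} included the field under the condition $1/\alpha\ge66.5\,q$. To our
knowledge these constants have not been improved since. The
Hardy--Lieb--Thirring inequalities of \cite{FLS2,F} give another route to the
critical charge, but have not led to a larger $\alpha$. Lieb, Loss and
Siedentop \cite{LLS} proved stability, with a field, when
\[
\tfrac\pi2 Z+2.2159\,q^{1/3}Z^{2/3}+1.0307\,q^{1/3}\le1/\alpha .
\]
For small $Z$ this allows a larger $\alpha$ than our theorem does, but it forces
$\alpha\to0$ as $Z\alpha\to2/\pi$. In the opposite direction,
$\alpha_c\le128/(15\pi)\approx2.72$ by \cite[Thm.~3]{LY}.

Our condition is $1/\alpha\ge2q+8$. For every $q$ it is weaker than the
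conditions of \cite{FLS1} and \cite[Thm.~2]{LY}, so the result is new also when
there is no field. We complement it with an example of collapse. For
electrons, the bounds $1/133\le\alpha_c\le2.72$ are thereby replaced by
\[
1/12\le\alpha_c\le3/4 .
\]
We do not determine the exact value of $\alpha_c$. A linear growth of
$1/\alpha$ with $q$ is necessary, by \cite[Thm.~4]{LY}.

The proofs in \cite{LY,FLS1} localize the kinetic energy in balls around the
nuclei, and the localization error is largely responsible for the size of
their constants. Our proof does not localize. It replaces the potential of the
nearest nucleus by a smooth substitute and treats all nuclei at once.

\section{Definitions and Main Theorem}

Let $R_1,\dots,R_K\in\R^3$ be distinct points carrying charges
$Z_1,\dots,Z_K\ge0$, let $m\ge0$, and let $A\in L^2_{\rm loc}(\R^3;\R^3)$. With
$p=-i\nabla$ and $\hbar=c=1$, the Hamiltonian of $N$ electrons is
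\[
H_{N,K}:=\sum_{j=1}^N\Big(\sqrt{(p_j+A(x_j))^2+m^2}-m\Big)+\alpha V_{N,K},
\]
where
\[
V_{N,K}:=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{j,k}\frac{Z_k}{|x_j-R_k|}
+\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}\,.
\]
We regard it as a quadratic form on the form domain of the kinetic energy in
$\wedge^NL^2(\R^3;\C^q)$.

\begin{theorem}[{\bf Stability up to the critical charge}]\label{main}
If $\alpha\le1/(2q+8)$ and $\alpha Z_k\le2/\pi$ for every $k$, then
\[
H_{N,K}\ge-mN
\]
for all $N$, $K$, $R_1,\dots,R_K$ and $A$. For $N=1$ the condition on
$\alpha$ can be relaxed to $\alpha\le1/5$.
\end{theorem}

The case $m=0$ can be restated as a lower bound on the Coulomb potential. It
improves the corresponding corollary in \cite{FLS1}, where $66.5\,q$ stands in
place of $2q+8$.

\begin{corollary}
On $\wedge^NL^2(\R^3;\C^q)$ one has, for all $A$,
\[
V_{N,K}\ge-\max\big\{2q+8,\ \tfrac\pi2\max_kZ_k\big\}\sum_{j=1}^N|p_j+A(x_j)| .
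\]
\end{corollary}

The upper bound on $\alpha_c$ comes from a diatomic molecule.

\begin{theorem}[{\bf Collapse with two critical nuclei}]\label{collapse}
Let $\alpha\ge3/4$, $A=0$ and $\alpha Z_1=\alpha Z_2=2/\pi$. Then $H_{1,2}$ has
no lower bound that is independent of $R_1$ and $R_2$.
\end{theorem}

The proof of Theorem~\ref{main} is built around the function and the number
\begin{equation}\label{eq:g}
g(x):=\Big(\sum_{k=1}^K|x-R_k|^{-4}\Big)^{1/4},\qquad
\E:=\frac1{8\pi}\int_{\R^3}g\,\Delta g\,dx .
\end{equation}
Derivatives of $g$ are always taken pointwise, away from the nuclei. For equal
charges $Z$, Theorem~\ref{electro} bounds $V_{N,K}$ from below by
$-Z\sum_jg(x_j)$ plus a multiple of $\E$. It is a relative of the electrostatic
inequalities of Baxter \cite{B} and of Lieb and Yau \cite{LY}.
Theorem~\ref{kinetic} says that the negative eigenvalues of
$|p+A|-\frac2\pi g$ add up to at least $-\frac34\E$.

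The magnetic field enters only through two standard diamagnetic inequalities,
\begin{equation}\label{eq:dia}
\big|\nabla|u|\big|\le|(p+A)u|,\qquad
\big|e^{-t|p+A|}(x,y)\big|\le e^{-t|p|}(x,y)=\frac{t}{\pi^2(|x-y|^2+t^2)^2}\,;
\end{equation}
see \cite[Thm.~7.21]{LL} and \cite{LLS,FLS1}. The second one is also the main
tool of \cite{FLS1}. Together with Kato's inequality \cite{K,H} it gives
\begin{equation}\label{eq:kato}
|p+A|\ge\frac2{\pi|x-R|}\qquad\text{for every }R\in\R^3 .
\end{equation}
This settles the case $K\le1$, and from now on $K\ge2$.

\section{Bounds on the Coulomb energy}

\subsection{The screened potential}

We write $r_k=|x-R_k|$, $g_k=1/r_k$, $e_k=(x-R_k)/r_k$ and
$\omega_k=g_k^4/g^4$, so that $\sum_k\omega_k=1$. Differentiating $g^4$ we find
\begin{equation}\label{eq:der}
\nabla g=-g\sum_k\omega_kg_ke_k,\qquad
\Delta g=3g\Big(\sum_k\omega_kg_k^2-\Big|\sum_k\omega_kg_ke_k\Big|^2\Big).
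\end{equation}
The deviation of $g$ from a single Coulomb potential is measured by
\[
\xi:=g^{-3}\Delta g,\qquad \eta:=1-g^{-4}|\nabla g|^2 .
\]

\begin{lemma}\label{triangle}
Let $\xi_*:=3/\sqrt2$. Then $0\le\xi\le\xi_*\eta\le\xi_*$.
\end{lemma}

\begin{proof}
Put $S=\sum_k\omega_k^{3/2}$ and $P=|\sum_k\omega_k^{5/4}e_k|^2$. Then
$\eta=1-P$ and $\xi=3(S-P)$, and $P\le S$ by the Schwarz inequality. It remains
to show
\begin{equation}\label{eq:SP}
S\le2^{-1/2}+(1-2^{-1/2})P .
\end{equation}
If all $\omega_k\le1/2$, then $S\le2^{-1/2}$. Otherwise let $a^4>1/2$ be the
largest weight, $b^4=1-a^4$ and $d=a^4-b^4$. Since
$a^4(1-a)=a^4b^4/(1+a+a^2+a^3)$, and likewise with $a$ and $b$ exchanged, we
have $a^5-b^5\ge d$. Hence $P\ge(a^5-b^5)^2\ge d^2$. On the other hand,
\[
S\le a^6+b^6=2^{-3/2}\big((1+d)^{3/2}+(1-d)^{3/2}\big).
\]
The right side is a power series in $d^2$ with positive coefficients. By
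convexity it is at most $2^{-1/2}+(1-2^{-1/2})d^2$, and \eqref{eq:SP} follows.
\end{proof}

Let $D(\mu,\mu')=\frac12\iint|x-y|^{-1}d\mu(x)\,d\mu'(y)$ and define
\[
\Phi:=\sum_kg_k-g,\qquad \nu:=\frac{\Delta g}{4\pi},\qquad
U:=\sum_{k<l}\frac1{|R_k-R_l|},
\]
\[
g_0:=\max_kg_k,\qquad h:=(g^4-g_0^4)^{1/4},\qquad
D_k:=\tfrac12\min_{l\ne k}|R_k-R_l| .
\]

\begin{lemma}\label{energy}
One has $\Phi=\nu*|x|^{-1}$ and
\begin{gather}
\E=U-D(\nu,\nu),\label{eq:E1}\\
8\pi\E=\int\xi g^4\,dx=\int\eta g^4\,dx,\label{eq:E2}\\
2^{-1/4}\,8\pi\E\ \ge\ \int h^4\,dx\ \ge\ \pi\sum_kD_k^{-1}.\label{eq:E3}
\end{gather}
\end{lemma}

The identity \eqref{eq:E2} is the reason for the exponent $4$ in \eqref{eq:g}.

\begin{proof}
Near $R_k$ the difference $g-g_k$ is $r_k^3$ times a smooth function. Thus
$\Phi\in C^2(\R^3)$, $-\Delta\Phi=4\pi\nu$ and $\sum_k\Phi(R_k)=2U$. At infinity
$\Phi\to0$, and $\nu=O(|x|^{-5})$ because the bracket in \eqref{eq:der} equals
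$\sum_{k<l}\omega_k\omega_l|g_ke_k-g_le_l|^2$. Therefore $\Phi=\nu*|x|^{-1}$ and
$2\E=\int g\nu=2U-2D(\nu,\nu)$.

The function $g^2-\sum_kg_k^2$ is smooth on $\R^3$ and its gradient is
$O(|x|^{-3})$. So its Laplacian, which is $2(\xi-\eta)g^4$, has integral zero.
This gives \eqref{eq:E2}.

For \eqref{eq:E3} we compare $\nu$ with the surface charge used in \cite{LY}.
Let $\Gamma_k=\{g_k=g_0\}$ be the Voronoi cell of $R_k$ and $n_k$ its outer
normal. The function $\Phi_0=\sum_kg_k-g_0$ is continuous, harmonic inside each
cell and zero at infinity. It is the potential of the positive measure
\[
\nu_0=\frac1{4\pi}\sum_kg_k^2\,(e_k\cdot n_k)\,dS\big|_{\partial\Gamma_k}.
\]
Since $\sum_k\Phi_0(R_k)=2U$, both $\int g_0\nu$ and $\int g\,d\nu_0$ are equal
to $2U-2D(\nu,\nu_0)$. On the support of $\nu_0$ there are at least two nearest
nuclei, so $g\ge2^{1/4}g_0$ there. Hence
\[
2\E\ge\int g_0\nu\,dx=\int g\,d\nu_0\ge2^{1/4}\int g_0\,d\nu_0 .
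\]
As ${\rm div}(g_k^3e_k)=-g_k^4$, the divergence theorem gives
\[
4\pi\int g_0\,d\nu_0=\sum_k\int_{\R^3\setminus\Gamma_k}g_k^4\,dx=\int h^4\,dx .
\]
Finally, $\R^3\setminus\Gamma_k$ contains a half-space at distance $D_k$ from
$R_k$, and the integral of $g_k^4$ over it is $\pi/D_k$.
\end{proof}

\subsection{A local length scale}

An electron at $x$ will be smeared over a distance proportional to
$1/\tg(x)$, where
\[
\tg:=\Big(\sum_k\tg_k^4\Big)^{1/4},\qquad \tg_k:=\min\{g_k,D_k^{-1}\}.
\]
The balls $B_k=\{r_k<D_k\}\subset\Gamma_k$ are disjoint. Outside them $\tg=g$,
while $\tg^4=D_k^{-4}+h^4$ in $B_k$. We denote by $[f]_\rho(x)$ the mean of $f$
over the sphere of radius $\rho$ centered at $x$.

\begin{lemma}\label{scale}
The function $\tg$ satisfies
\begin{equation}\label{eq:s1}
\frac1{8\pi}\int|\nabla\tg|^2\,dx\le3\E,\qquad \Delta g\le\tfrac{12}5\,\tg^3,
\end{equation}
and, at points where $\rho\tg<1$,
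\begin{equation}\label{eq:s2}
[\tg]_\rho\ge\tg\,(1-\tfrac14\rho\tg),\qquad
[\tg^3]_\rho\le\tg^3(1-\rho^2\tg^2)^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The gradient.} Outside the balls, \eqref{eq:der} gives
$|\nabla\tg|^2\le g^2g_0^2\le g^4-\frac12h^4$. In $B_k$ we have $g_l\le1/D_k$ for
$l\ne k$, so $|\nabla\tg|\le h^4/(D_k\tg^3)$. Since $h\le\tg$ and
$2h^2D_k^{-2}\le\tg^4$, this gives $|\nabla\tg|^2\le\frac12h^4$. In both cases
\[
|\nabla\tg|^2\le\sum_kg_k^4\,1_{\{r_k\ge D_k\}}-\tfrac12h^4 .
\]
The sum has integral $4\pi\sum_kD_k^{-1}$. By \eqref{eq:E3} we obtain
$\int|\nabla\tg|^2\le\frac72\int h^4\le\frac72\,2^{-1/4}\,8\pi\E$, and
$\frac72\,2^{-1/4}<3$.

\emph{Step 2. The Laplacian.} Outside the balls the bound follows from
$\xi\le\xi_*<12/5$. So let $x\in B_1$, scale so that $D_1=1$, and put $r=r_1$.
Then $g_l\le\mu:=1/(2-r)$ for $l\ne1$. If $\mu h^4\le g_1^5$, the bracket in
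\eqref{eq:der} is at most
\[
\omega_1g_1^2+(1-\omega_1)\mu^2-\big(\omega_1g_1-(1-\omega_1)\mu\big)^2
=\omega_1(1-\omega_1)(g_1+\mu)^2 .
\]
With $y=r^4h^4$ this says
\begin{equation}\label{eq:ratio}
\frac{\Delta g}{\tg^3}\le\frac{12\,y}{(2-r)^2(1+y)^{7/4}(r^4+y)^{3/4}}\,.
\end{equation}
If $\mu h^4>g_1^5$, we drop the negative term in \eqref{eq:der} and get
\[
\Delta g/\tg^3\le3(g_1^6+\mu^2h^4)(g_1^4+h^4)^{-3/4}(1+h^4)^{-3/4}.
\]
This bound decreases in $h$, because $\mu\le1\le g_1$, and it agrees with
\eqref{eq:ratio} when $\mu h^4=g_1^5$. It therefore suffices to show that the
denominator in \eqref{eq:ratio} is at least $5y$ for all $y>0$ and $0<r\le1$.

For $0\le\beta<1$ one has $a+b\ge\phi(\beta)a^\beta b^{1-\beta}$ with
$\phi(\beta)=\beta^{-\beta}(1-\beta)^{\beta-1}$. We apply this to $r^4+y$ with
exponent $\beta$ and to $y+1$ with exponent $(1+3\beta)/7$. The denominator is
then at least
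\[
c_\beta\,r^{3\beta}(2-r)^2\,y,\qquad
c_\beta=\phi\big(\tfrac{1+3\beta}7\big)^{7/4}\phi(\beta)^{3/4}.
\]
The function $r^{3\beta}(2-r)^2$ is log-concave, so on an interval it is
smallest at an endpoint. The following choices finish the step.
\[
\begin{array}{c|c|c|c}
r&\beta&c_\beta\ge&c_\beta r^{3\beta}(2-r)^2\ge\\ \hline
{[0,\,0.4]}&0&2.04&5.2\\
{[0.4,\,0.77]}&1/4&4.07&5.05\\
{[0.77,\,1]}&3/5&5.37&5.05
\end{array}
\]

\emph{Step 3. The means.} The function $\tg_k$ is the potential of a unit
charge spread uniformly over $\partial B_k$. Let $u=|r_k-D_k|$, so that
$r_kD_k=\tg_k^{-2}(1-u\tg_k)$. For $t\le\rho$ the charge within distance $t$ of
$x$ is $(t^2-u^2)_+/(4r_kD_k)$. By Gauss's law and $\rho\tg_k<1$,
\[
\tg_k-[\tg_k]_\rho=\frac{(\rho-u)_+^2}{4\rho\,r_kD_k}
=\frac{\rho\tg_k^2}4\,\frac{(1-u/\rho)_+^2}{1-u\tg_k}
\le\frac{\rho\tg}4\,\tg_k .
\]
The first bound in \eqref{eq:s2} now follows from the convexity of the
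$\ell^4$-norm. Next, $[g_k^4]_\rho=(r_k^2-\rho^2)^{-2}$ for $\rho<r_k$. Using
this if $r_k\ge D_k$, and $\tg_k\le1/D_k$ otherwise, we find
$[\tg_k^4]_\rho\le\tg_k^4(1-\rho^2\tg^2)^{-2}$. Summation over $k$ and H\"older's
inequality give the second bound.
\end{proof}

\subsection{The electrostatic inequality}

We use Onsager's method of smearing point charges \cite{O}, with uniformly
charged balls as in \cite{LN} and with a position-dependent radius as in
\cite{LO,LY}. The whole cost of the smearing is put into the constant term.
This matters, because Theorem~\ref{kinetic} leaves no room for an addition to
the potential.

\begin{theorem}[{\bf Electrostatic inequality}]\label{electro}
Let $Z_1=\dots=Z_K=Z$, let $0<\sigma\le1/2$ and put
\begin{equation}\label{eq:kappa}
\kappa:=\Big(1-\frac{3\sigma}{16}\Big)^{-1}
\Big(\frac3{5\sigma}+\frac3{25}\,\sigma^2(2+\sigma^2)Z\Big).
\end{equation}
Then
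\[
V_{N,K}\ge-Z\sum_{j=1}^Ng(x_j)+(Z^2-2Z\kappa-3\kappa^2)\,\E .
\]
\end{theorem}

\begin{proof}
Let $\mu_x$ be the uniform probability measure on the ball with center $x$ and
radius $\ell=\sigma/\tg(x)$. Then $D(\mu_x,\mu_x)=3\tg(x)/(5\sigma)$, and
\eqref{eq:s2} gives
\[
\int\tg\,d\mu_x\ge(1-\tfrac3{16}\sigma)\,\tg(x).
\]
By convexity, $(1-t)^{-3/2}\le1+\frac73t$ for $0\le t\le1/4$. Newton's theorem
and Lemma~\ref{scale} therefore yield
\begin{align*}
\Phi(x)-\int\Phi\,d\mu_x
&=\int_0^\ell\Big(\frac1\rho-\frac3{2\ell}+\frac{\rho^2}{2\ell^3}\Big)
[\Delta g]_\rho(x)\,\rho^2\,d\rho\\
&\le\frac{12}5\Big(\frac{\sigma^2}{10}+\frac{\sigma^4}{20}\Big)\tg(x).
\end{align*}
By the choice of $\kappa$, the function $\Psi=Z\Phi+\kappa\tg$ satisfies
\begin{equation}\label{eq:Psi}
\int\Psi\,d\mu_x-D(\mu_x,\mu_x)\ge Z\Phi(x)\qquad\text{for all }x .
\end{equation}
Now let $\mu=\sum_j\mu_{x_j}$. Expanding
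$\int|\nabla(\mu*|x|^{-1}-\Psi)|^2\ge0$ we get
$D(\mu,\mu)\ge\int\Psi\,d\mu-\frac1{8\pi}\int|\nabla\Psi|^2$. Smearing does not
increase the interaction of two charges, so by \eqref{eq:Psi}
\[
\sum_{i<j}\frac1{|x_i-x_j|}\ge D(\mu,\mu)-\sum_jD(\mu_{x_j},\mu_{x_j})
\ge Z\sum_j\Phi(x_j)-\frac1{8\pi}\int|\nabla\Psi|^2 .
\]
Since $\tg\le g$ and $\nu\ge0$, \eqref{eq:s1} shows that
\begin{align*}
\frac1{8\pi}\int|\nabla\Psi|^2
&=Z^2D(\nu,\nu)+Z\kappa\int\tg\nu+\frac{\kappa^2}{8\pi}\int|\nabla\tg|^2\\
&\le Z^2D(\nu,\nu)+(2Z\kappa+3\kappa^2)\E .
\end{align*}
The remaining terms of $V_{N,K}$ are $-Z\sum_j(g+\Phi)(x_j)+Z^2U$. Adding them
and using \eqref{eq:E1} completes the proof.
\end{proof}

\section{Bounds on eigenvalue sums}

\begin{theorem}[{\bf Lower bound on the energy in the screened potential}]
\label{kinetic}
Let $A\in L^2_{\rm loc}(\R^3;\R^3)$ and let $u_1,\dots,u_n\in L^2(\R^3)$ be
orthonormal functions in the form domain of $|p+A|$. Then
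\begin{equation}\label{eq:kin}
\sum_{j=1}^n\Big(u_j,\big(|p+A|-\tfrac2\pi g\big)u_j\Big)\ge-\frac34\,\E .
\end{equation}
\end{theorem}

Three known ideas go into the proof. The first is the harmonic extension to a
half-space; see \cite{CS,ST}. The second is a ground state substitution, which
was used for Kato's inequality in \cite{FLS2}. The third, familiar from Rumin's
proof of the Lieb--Thirring inequality \cite{R}, is to use orthonormality only
through a pointwise Bessel inequality. We combine them so that only derivatives
in the extra variable remain. This leaves one obstacle problem on a half-line
for each $x\in\R^3$.

\subsection{Reduction to one dimension}

For $s\ge0$ we define
\[
\theta:=\operatorname{arccot}s\in(0,\pi/2],\qquad
\lambda:=\frac s{1+s^2},\qquad
\tau:=\frac\lambda\theta=\frac{\sin2\theta}{2\theta}\,.
\]
The function $\theta$ appears because $\frac2\pi|x|^{-1}\theta(t/|x|)$ is the
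harmonic extension of $|x|^{-1}$, the formal optimizer in Kato's inequality.
Note that $\tau=-s\theta'/\theta$ increases from $0$ to $1$, and that $\tau'$,
$s\tau'$ and $s^2\tau''$ are bounded. We also put
\[
a:=\theta(\theta+\lambda),\qquad b:=s^{-3/2}/\theta,
\]
\[
k_1:=\frac{\theta s(3+s^2)-s^2}{(1+s^2)^2},\qquad
k_2:=\frac{2\theta s(3s^2-1)+2s^2}{(1+s^2)^3},
\]
\[
\beta:=2\tau(1-\tau)+s\tau',\qquad \gamma:=s\beta'-\beta+2\tau(1-\tau)^2 .
\]
Using $s\theta'=-\lambda$ one computes
\begin{equation}\label{eq:id1}
\begin{split}
\theta^2\beta&=\theta(2\lambda+s\lambda')-\lambda^2=k_1,\\
\theta^2\gamma&=\theta(2s\lambda'+s^2\lambda'')-\lambda(\lambda+s\lambda')=-k_2 .
\end{split}
\end{equation}
Moreover $k_2=(2\theta+\lambda)\theta''+\theta\lambda''$, and this gives, for
$W=\theta v$,
\begin{equation}\label{eq:id2}
2(1+\tau)W'^2+2\tau'WW'=2av'^2-k_2v^2+(a'v^2)' .
\end{equation}
Here $a'=-(\theta(1+3s^2)+s)/(1+s^2)^2$, so $a'(0)=-\pi/2$.

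For real numbers $\xi,\eta$ let
\begin{equation}\label{eq:C}
C(\xi,\eta):=\sup_{0\le v\le b}\ \int_0^\infty
\big((\xi k_1+\eta k_2)v^2-2av'^2\big)\,ds,
\end{equation}
where $v$ is locally absolutely continuous on $[0,\infty)$.

\begin{proposition}\label{reduction}
The left side of \eqref{eq:kin} is at least
\[
-\frac1{8\pi^2}\int_{\R^3}C\big(\xi(x),\eta(x)\big)\,g(x)^4\,dx .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:kato}, $g$ is form bounded relative to $|p+A|$, and $|p+A|$ has
trivial kernel. We may thus assume that the $u_j$ lie in the spectral subspace
of $|p+A|$ belonging to a compact subset of $(0,\infty)$. For $t\ge0$ let
\[
\bu(x,t):=\big((e^{-t|p+A|}u_j)(x)\big)_{j=1}^n\in\C^n,\qquad w:=|\bu| .
\]
As a function of $t$ with values in the form domain of $(p+A)^2$, $\bu$ is
smooth and decays exponentially, and $\partial_t^2\bu=(p+A)^2\bu$. We have
$|\partial_tw|\le|\partial_t\bu|$ and $|\nabla w|\le|(p+A)\bu|$, where $\nabla$
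refers to $x$. The spectral theorem gives
\begin{equation}\label{eq:T}
\sum_j(u_j,|p+A|u_j)=2\iint|\partial_t\bu|^2\,dx\,dt
\ge2\iint(\partial_tw)^2\,dx\,dt .
\end{equation}
Bessel's inequality and \eqref{eq:dia} give
\begin{equation}\label{eq:bessel}
w(x,t)^2\le\int\big|e^{-t|p+A|}(x,y)\big|^2dy\le e^{-2t|p|}(x,x)
=\frac1{8\pi^2t^3}\,.
\end{equation}

In what follows $\tau$, $\beta$ and $\gamma$ are evaluated at $s=tg(x)$. The
function $c(x,t)=2\tau$ is bounded and vanishes at $t=0$. Since
$|\nabla g|\le g^2$, its first derivatives are bounded by a constant times $g$.
By Hardy's inequality we may test the equation for $\bu$ with $c\bu$. Taking
the real part and using the two gradient bounds above, we obtain
\begin{equation}\label{eq:sub}
0\ge\iint\Big(c(\partial_tw)^2+w\,\partial_tc\,\partial_tw
+c|\nabla w|^2+w\nabla c\cdot\nabla w\Big)dx\,dt .
\end{equation}
Expanding $c\,|\nabla w-(1-\tau)w\nabla g/g|^2\ge0$ shows that
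\[
c|\nabla w|^2+w\nabla c\cdot\nabla w
\ge\beta\,\frac{\nabla g}g\cdot\nabla w^2-2\tau(1-\tau)^2(1-\eta)g^2w^2 .
\]
The vector field $\beta\nabla g/g$ is $O(g)$, and its divergence is
\[
g^2\big(\xi\beta+(1-\eta)(s\beta'-\beta)\big)=O(g^2).
\]
We may integrate by parts with no contribution from the nuclei, by Hardy's
inequality and because functions vanishing near them are dense in $H^1(\R^3)$.
Thus, for every $t$,
\begin{equation}\label{eq:hor}
\int\big(c|\nabla w|^2+w\nabla c\cdot\nabla w\big)dx
\ge-\int g^2\big(\xi\beta+(1-\eta)\gamma\big)w^2\,dx .
\end{equation}

We add \eqref{eq:T} and \eqref{eq:sub} and insert \eqref{eq:hor}. For fixed $x$
we write $w(x,t)=(8\pi^2)^{-1/2}g^{3/2}W(tg)$. The left side of \eqref{eq:kin}
is then at least $(8\pi^2)^{-1}\int g^4Q\,dx$, where
\[
Q=\int_0^\infty\!\Big(2(1+\tau)W'^2+2\tau'WW'
-\big(\xi\beta+(1-\eta)\gamma\big)W^2\Big)ds-\frac2\pi W(0)^2 .
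\]
Put $W=\theta v$. By \eqref{eq:bessel}, $0\le v\le b$. The total derivative in
\eqref{eq:id2} contributes $\frac\pi2v(0)^2=\frac2\pi W(0)^2$, which cancels the
Coulomb term exactly. With \eqref{eq:id1} we arrive at
\[
Q=\int_0^\infty\big(2av'^2-(\xi k_1+\eta k_2)v^2\big)ds\ge-C(\xi,\eta).
\qedhere
\]
\end{proof}

\begin{remark}
For a single nucleus $\xi=\eta=0$. Since $C(0,0)=0$, the bound in
Proposition~\ref{reduction} then reduces to \eqref{eq:kato}.
\end{remark}

\subsection{The obstacle problem}

The numbers in this subsection are values of elementary functions and of
Catalan's constant $G=0.915965\ldots$; no numerical integration is involved.

\begin{lemma}\label{obstacle}
One has $C(\xi_*,1)\le4.366$ and $C(0,1)\le0.56$.
\end{lemma}

\begin{proof}
Let $\xi\in\{0,\xi_*\}$, $k=\xi k_1+k_2$ and $M(s)=\int_0^sk$. In terms of
$\theta$,
\[
k=\frac{2s}{(1+s^2)^2}\,f(\theta),\qquad
M=\int_\theta^{\pi/2}f(\vartheta)\sin2\vartheta\,d\vartheta,
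\]
where $f=\xi f_1+f_2$ and
\[
f_1=\theta-\frac12\frac{d}{d\theta}(\theta\cot\theta),\qquad
f_2=\theta(1+2\cos2\theta)+\tfrac12\sin2\theta .
\]
The Taylor coefficients of $f_1-\theta$ are non-negative. In particular $k\ge0$
for $s\ge1$. Also $f_2''=-10\sin2\theta-8\theta\cos2\theta$, so $f''$ is strictly
increasing on $[\pi/4,\pi/2]$. A function with this property has positive third
divided differences, and so cannot take the signs $+,-,+,-$ in this order.
Consequently,
\begin{equation}\label{eq:once}
\begin{gathered}
\text{if } f(\pi/4)>c>f(\pi/2)\text{ for a constant } c,\\
\text{then } f-c\text{ changes sign exactly once on }[\pi/4,\pi/2].
\end{gathered}
\end{equation}
We split the integral in \eqref{eq:C} at a point $T\ge1$.

\emph{Step 1. The interval $[0,T]$.} We have $2a\ge4/(1+s^2)$. Indeed, with
$t=2\theta$ this reads $t^2+t\sin t-4(1-\cos t)\ge0$. The left side and its
first three derivatives vanish at $0$, and its fourth derivative is
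$t\sin t\ge0$.

Suppose that $|M|\le\overline M$ on $[0,T]$ and that $z$ is a Lipschitz function
with
\begin{equation}\label{eq:ric}
z(0)=0,\qquad z'\ge\tfrac14(1+s^2)(\overline M+z)^2 .
\end{equation}
Then $y=M+z$ satisfies $y'\ge k+y^2/(2a)$, and hence $kv^2-2av'^2\le(yv^2)'$.
For any $Y\ge M(T)+z(T)$ it follows that
\begin{equation}\label{eq:head}
\int_0^T(kv^2-2av'^2)\,ds\le Yv(T)^2 .
\end{equation}

\emph{Step 2. The interval $[T,\infty)$.} The function
$J:=-2ab'=(\theta+\lambda)(3-2\tau)s^{-5/2}$ is a product of positive decreasing
functions. From $v'^2\ge b'(v^2/b)'$ and $Jb\to0$ at infinity we get
\begin{multline*}
Yv(T)^2+\int_T^\infty(kv^2-2av'^2)\,ds\\
\le\Big(Y-\frac{J(T)}{b(T)}\Big)v(T)^2
+\int_T^\infty\Big(k-\frac{J'}b\Big)v^2\,ds,
\end{multline*}
with equality for $v=b$. If $Y\ge J(T)/b(T)$, the right side is largest for
$v=b$. We evaluate the left side at $v=b$ by means of \eqref{eq:id1} and
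\eqref{eq:id2} with $W=s^{-3/2}$, and remove $\tau'$ by integrating by parts.
The result is
\begin{equation}\label{eq:five}
\begin{split}
C(\xi,1)\le{}&\big(Y-a'(T)\big)b(T)^2+\frac{15}2\int_T^\infty\frac\tau{s^5}\,ds
+2\xi\int_T^\infty\frac{\tau(2-\tau)}{s^3}\,ds\\
&-\frac{\frac98+3\tau(T)}{T^4}-\frac{\xi\,\tau(T)}{T^2}\,.
\end{split}
\end{equation}
Differentiation shows that $\arctan u\ge3u/(3+u^2)$ for $u\ge0$. This means
$\tau\le1-\frac23(1+s^2)^{-1}$, and therefore
\begin{equation}\label{eq:ints}
\begin{split}
\int_T^\infty\frac\tau{s^5}\,ds
&\le\frac1{12T^4}+\frac1{3T^2}-\frac13\ln\big(1+T^{-2}\big),\\
\int_1^\infty\frac{\tau(2-\tau)}{s^3}\,ds&\le\frac16+\frac49\ln2 .
\end{split}
\end{equation}

\emph{Step 3. The case $\xi=\xi_*$.} We take $T=1$ and
$\overline M=\frac72s^2/(1+s^2)$. Since
$\int_{\pi/4}^{\pi/2}\theta\cot\theta\,d\theta=\frac{3\pi}8\ln2-\frac G2$,
\[
M(1)=\xi_*\Big(\frac\pi8+\frac{3\pi}8\ln2-\frac G2\Big)+\frac\pi8-\frac14
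<1.7365<\overline M(1).
\]
We have $f(\pi/4)>3.55$ and $f(\pi/2)<3.43$. By \eqref{eq:once} with $c=7/2$,
the function $\overline M-M$ first increases and then decreases on $[0,1]$, so
it is non-negative there. Also $M\ge0$, because $f\ge(\xi_*-1)\theta$.

Let $t=s^3$ and $z=(0.72\,t+0.33\,t^2)\,s^2/(1+s^2)$. Then \eqref{eq:ric} reads
\[
\frac2{1+s^2}(0.72+0.33\,t)+2.16+1.98\,t
\ge\tfrac14\big(3.5+0.72\,t+0.33\,t^2\big)^2 .
\]
We use $2/(1+s^2)\ge2-s\ge(4-t)/3$. After this replacement the left side is
concave in $t$, while the right side is convex. It is thus enough to check
$t=0$ and $t=1$, where $3.12>3.5^2/4$ and $5.19>4.55^2/4$. Hence we may take
$Y=1.7365+0.525=2.2615$, which exceeds $J(1)/b(1)<1.75$. With
$-a'(1)=(\pi+1)/4$, $b(1)=4/\pi$ and $\tau(1)=2/\pi$, the bounds \eqref{eq:five}
and \eqref{eq:ints} give
\[
C(\xi_*,1)\le5.3448+1.3922+2.0142-3.0348-1.3504=4.366 .
\]

\emph{Step 4. The case $\xi=0$.} We take $T=8/5$. Now
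\[
M=\frac\pi4+\frac\theta2\big(\cos2\theta-\sin^22\theta\big)-\frac14\sin2\theta .
\]
By \eqref{eq:once} with $c=0$, the function $M$ first decreases and then
increases on $[0,1]$, and it ends at $M(1)=\frac\pi8-\frac14<0.17$. Since
$f_2(\pi/3)>0>f_2(3\pi/8)$, its minimum is attained at some
$\theta\in(\pi/3,3\pi/8)$. As $\cos2\theta-\sin^22\theta\ge-5/4$, this minimum is
at least $\frac\pi4-\frac{15\pi}{64}-\frac{\sqrt3}8>-0.17$. On $[1,T]$ the
function $M$ increases to $M(T)<0.4575$.

So we let $\overline M=0.17$ on $[0,1]$ and $\overline M=0.4575$ on $(1,T]$, and
solve \eqref{eq:ric} with equality. Across each of the two intervals,
$1/(\overline M+z)$ decreases by $\frac14\int(1+s^2)\,ds$, which is $1/3$ and
$0.408$, respectively. Hence $z(1)<0.0103$ and
\[
M(T)+z(T)\le\big(0.4678^{-1}-0.408\big)^{-1}<0.579=:Y .
\]
At $s=T$ one has, to five decimals, $\theta=0.55860$, $\tau=0.80458$,
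$-a'=0.50882$ and $b^2=0.78242$. Moreover $J/b<0.49<Y$. Thus \eqref{eq:five}
and \eqref{eq:ints} give
\[
C(0,1)\le0.8512+0.2476-0.5399<0.56 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kinetic}]
The function $C$ is a supremum of affine functions and hence convex, and
$C(0,0)=0$. By Lemma~\ref{triangle}, the point $(\xi(x),\eta(x))$ lies in the
triangle with vertices $(0,0)$, $(0,1)$ and $(\xi_*,1)$. On this triangle
Lemma~\ref{obstacle} gives
\[
C(\xi,\eta)\le0.56\,(\eta-\xi/\xi_*)+4.366\,\xi/\xi_*\le0.56\,\eta+1.795\,\xi .
\]
By Proposition~\ref{reduction} and \eqref{eq:E2}, the left side of
\eqref{eq:kin} is at least $-2.355\,\E/\pi$, and $2.355<3\pi/4$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $\sqrt{(p+A)^2+m^2}\ge|p+A|$, we may set $m=0$. Put $Z=2/(\pi\alpha)$. As
observed in \cite{DL}, the energy of a given state is affine in each $Z_k$
separately. Its minimum over $[0,Z]^K$ is therefore attained at a corner. A
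nucleus of charge zero can be omitted, so we may assume that all $Z_k=Z$ and,
by \eqref{eq:kato}, that $K\ge2$.

By the Pauli principle, Theorem~\ref{kinetic} implies
\begin{equation}\label{eq:many}
\sum_{j=1}^N\Big(|p_j+A(x_j)|-\frac2\pi g(x_j)\Big)\ge-\frac34\min\{q,N\}\,\E .
\end{equation}
Combining this with Theorem~\ref{electro} we find
\[
H_{N,K}\ge\frac2\pi\Big(Z-2\kappa-\frac{3\kappa^2}Z-\frac{3\pi}8\,q\Big)\E .
\]
The hypothesis $1/\alpha\ge2q+8$ says that $q\le\pi Z/4-4$, and in particular
$Z\ge20/\pi>6.3$. Since $1-3\pi^2/32>0.0747$ and $3\pi/2>4.71$, it suffices to
find, for each $Z\ge6.3$, a value of $\sigma$ for which
\[
F(Z):=2\kappa+3\kappa^2/Z-0.0747\,Z\le4.71 .
\]
We choose $\sigma$ as follows, and in $F$ we replace $\kappa$ by the indicated
upper bound for \eqref{eq:kappa}.
\[
\begin{array}{c|c|c|l}
Z&\sigma&\kappa\le&\text{values at the endpoints}\\ \hline
{[6.3,\,10]}&1/2&1.325+0.0745\,Z&F(6.3)<4.66,\quad F(10)<4.68\\
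{[10,\,20]}&2/5&1.622+0.0449\,Z&F(10)<4.69,\quad F(20)<4.50\\
{[20,\,\infty)}&1/3&1.920+0.0301\,Z&F(20)<4.51
\end{array}
\]
On each interval $F$ has the form $c_1Z+c_2+c_3/Z$ with $c_3>0$, so it is
convex. On the last one $c_1<0$, so it is decreasing. Hence $F\le4.71$
throughout, and $H_{N,K}\ge0$.

It remains to treat $N=1$ and $\alpha\le1/5$, so that $Z\ge10/\pi$. For
$x\in\Gamma_k$ and $l\ne k$ we have $g_l(x)\le2/|R_k-R_l|$. Thus $\Phi\le2U$,
and by \eqref{eq:E1}
\[
V_{1,K}=-Zg-Z\Phi+Z^2U\ge-Zg+Z(Z-2)\,\E .
\]
Since $\frac2\pi(\frac{10}\pi-2)>\frac34$, the claim follows from
\eqref{eq:many}. \qed

\section{Proof of Theorem \ref{collapse}}

Fix $|R_1-R_2|=1$ and let $H_0=|p|-\frac2\pi(g_1+g_2)$. The nuclear repulsion is
$c=4/(\pi^2\alpha)<0.541$. By scaling, and since $\sqrt{p^2+m^2}-m\le|p|$, it
suffices to show that $H_0+c$ is not non-negative on $H^1(\R^3)$.

Our trial function is $\psi=\phi_1+\phi_2$ with $\phi_k=e^{-r_k}/r_k$. Fourier
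transformation gives
\[
|p|\phi_k=\frac2{\pi r_k}
\Big(\frac1{r_k}-\int_0^\infty\frac{\sin(tr_k)}{1+t^2}\,dt\Big).
\]
The singularities of order $r_k^{-2}$ cancel in the distribution $H_0\psi$,
which is therefore a function bounded by a constant times $g_1+g_2$. Let
$E_1(x)=\int_x^\infty e^{-t}t^{-1}dt$ and let $\gamma_E$ be Euler's constant.
Integration in polar coordinates gives
\begin{align*}
I_1&:=\int\phi_1\big(|p|-\tfrac2\pi g_1\big)\phi_1=4(2\ln2-1),\\
I_2&:=\int\phi_2\,|p|\phi_1=8\int_0^\infty\frac{t^2\sin t}{(1+t^2)^2}\,dt
=4eE_1(1),\\
I_3&:=\frac2\pi\int g_2\phi_1^2=4\big(1-e^{-2}+2E_1(2)\big),\\
I_4&:=\frac2\pi\int g_1\phi_1\phi_2=4\big(e^{-1}(\gamma_E+\ln2)+eE_1(2)\big).
\end{align*}
With $E_1(1)=0.21938\ldots$ and $E_1(2)=0.04890\ldots$ we obtain
\[
\int\psi\,H_0\psi=2(I_1+I_2-I_3-2I_4)<-9.44,\qquad
\|\psi\|^2=4\pi(1+e^{-1})<17.19 .
\]
Hence $\int\psi\,(H_0+c)\psi<0$.

Since $\psi\notin H^{1/2}(\R^3)$, one more step is needed. Suppose that
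$H_0+c\ge0$ on $H^1(\R^3)$, and let $Q$ be the closure of its quadratic form.
The functions $\psi_n=\psi-\sum_ke^{-nr_k}/r_k$ belong to $H^1(\R^3)$ and
increase to $\psi$. For each center, the diagonal kinetic and Coulomb terms of
$Q(\psi_n,\psi_n)$ are
\[
8\int_0^\infty t^3\Big(\frac1{1+t^2}-\frac1{n^2+t^2}\Big)^2dt
\qquad\text{and}\qquad
-8\int_0^\infty\frac{(e^{-r}-e^{-nr})^2}r\,dr .
\]
They equal $8\ln n+O(1)$ and $-8\ln n+O(1)$, and all other terms stay bounded.
So $Q(\psi_n,\psi_n)$ is bounded. Consequently $\psi$ lies in the domain of
$Q$, and $\psi_n\to\psi$ weakly there. By dominated convergence,
\[
0\le Q(\psi,\psi)=\lim_n\big((H_0+c)\psi_n,\psi\big)
=\lim_n\int\psi_n\,(H_0+c)\psi=\int\psi\,(H_0+c)\psi<0 .
\]
This contradiction proves the theorem. \qed

\begin{thebibliography}{FLS2}

\bibitem[B]{B} J. R. Baxter, \emph{Inequalities for potentials of particle
systems}, Illinois J. Math. \textbf{24} (1980), 645--652.

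\bibitem[CS]{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem
related to the fractional Laplacian}, Comm. Partial Differential Equations
\textbf{32} (2007), 1245--1260.

\bibitem[C]{C} J. G. Conlon, \emph{The ground state energy of a classical gas},
Comm. Math. Phys. \textbf{94} (1984), 439--458.

\bibitem[DL]{DL} I. Daubechies, E. H. Lieb, \emph{One-electron relativistic
molecules with Coulomb interaction}, Comm. Math. Phys. \textbf{90} (1983),
497--510.

\bibitem[FL]{FL} C. Fefferman, R. de la Llave, \emph{Relativistic stability of
matter.~I}, Rev. Mat. Iberoamericana \textbf{2} (1986), 119--213.

\bibitem[F]{F} R. L. Frank, \emph{A simple proof of Hardy--Lieb--Thirring
inequalities}, Comm. Math. Phys. \textbf{290} (2009), 789--800.

\bibitem[FLS1]{FLS1} R. L. Frank, E. H. Lieb, R. Seiringer, \emph{Stability of
relativistic matter with magnetic fields for nuclear charges up to the critical
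value}, Comm. Math. Phys. \textbf{275} (2007), 479--489.

\bibitem[FLS2]{FLS2} R. L. Frank, E. H. Lieb, R. Seiringer,
\emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger
operators}, J. Amer. Math. Soc. \textbf{21} (2008), 925--950.

\bibitem[H]{H} I. W. Herbst, \emph{Spectral theory of the operator
$(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977), 285--294.

\bibitem[K]{K} T. Kato, \emph{Perturbation theory for linear operators},
Springer, 1966.

\bibitem[LL]{LL} E. H. Lieb, M. Loss, \emph{Analysis}, second edition, Amer.
Math. Soc., 2001.

\bibitem[LLS]{LLS} E. H. Lieb, M. Loss, H. Siedentop, \emph{Stability of
relativistic matter via Thomas--Fermi theory}, Helv. Phys. Acta \textbf{69}
(1996), 974--984.

\bibitem[LN]{LN} E. H. Lieb, H. Narnhofer, \emph{The thermodynamic limit for
jellium}, J. Stat. Phys. \textbf{12} (1975), 291--310.

\bibitem[LO]{LO} E. H. Lieb, S. Oxford, \emph{Improved lower bound on the
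indirect Coulomb energy}, Int. J. Quantum Chem. \textbf{19} (1981), 427--439.

\bibitem[LS]{LS} E. H. Lieb, R. Seiringer, \emph{The stability of matter in
quantum mechanics}, Cambridge Univ. Press, 2010.

\bibitem[LY]{LY} E. H. Lieb, H.-T. Yau, \emph{The stability and instability of
relativistic matter}, Comm. Math. Phys. \textbf{118} (1988), 177--213.

\bibitem[O]{O} L. Onsager, \emph{Electrostatic interaction of molecules},
J. Phys. Chem. \textbf{43} (1939), 189--196.

\bibitem[R]{R} M. Rumin, \emph{Balanced distribution-energy inequalities and
related entropy bounds}, Duke Math. J. \textbf{160} (2011), 567--597.

\bibitem[ST]{ST} P. R. Stinga, J. L. Torrea, \emph{Extension problem and
Harnack's inequality for some fractional operators}, Comm. Partial Differential
Equations \textbf{35} (2010), 2092--2122.

\end{thebibliography}

\end{document}
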